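\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sep}{\mathrm{sep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Rational places over an imperfect field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kaplansky, a rational place of a function field over a perfect field is given by generalized power series with separable coefficients. We prove that this property characterizes perfect fields. Over every imperfect field $K$ it fails already for $K(x,y)$, even if one allows arbitrary exponents and factor sets. For surfaces we determine exactly the value groups for which it fails. We also prove, in every dimension and characteristic, that a large field is existentially closed in a function field whose rational place is built from steps of infinite depth. This is a partial answer to a problem of Kuhlmann.
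\end{abstract}

\maketitle

\section{Introduction}

\noindent
A smooth rational point of a variety lies on formal arcs with coefficients in the ground field. For a general valuation, arcs have to be replaced by series with well-ordered sets of exponents. The description of valuations by such series goes back to MacLane and Schilling \cite{ms} and to Kaplansky \cite{kap}. Kaplansky's theorem gives an expansion for every rational place of a function field over a field $K$, with coefficients in the algebraic closure of $K$. His Hypothesis A forces the residue field to be perfect. Without this hypothesis there are maximal valued fields which are not power series fields (see \cite{kap}, \cite{additive}). This leaves the question whether a rational place of a \emph{function field} over an imperfect field can be expanded after a \emph{separable} extension of the coefficients and an arbitrary extension of the exponents. We have not found the question in print in exactly this form. We call it the expansion problem.

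Inseparable coefficients are also the difficulty in a problem posed by Kuhlmann \cite{places}: is a large field $K$ existentially closed in every function field which has a $K$-rational place? The affirmative statement is the hypothesis (R4) of Anscombe, Dittmann and Fehm \cite{adf}, who deduce from it an axiomatization of the existential theory of $\bF_q((t))$ with a constant for $t$. It holds for perfect $K$ \cite{places}, and for places which admit local uniformization \cite{kk26}. The latter include Abhyankar places \cite{kk05} and all places in dimension at most three \cite{cp}; a resolution theorem in large characteristic is reported in \cite{ps}. In general, Knaf and Kuhlmann \cite{kk26} obtain the conclusion after a finite purely inseparable extension of $K$. The paper \cite{places} also considers the special case of power series fields over $K$, and one might hope to reduce (R4) to this case by expanding the given place.

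In this paper we answer the expansion problem: the answer is affirmative if and only if $K$ is perfect. For each imperfect $K$ we give an explicit place of $K(x,y)$ without a separable expansion, so the reduction just mentioned is impossible. For surfaces, the value groups of such places turn out to be exactly the non-zero $p$-divisible subgroups of $\bQ$. The same obstruction shows that a non-principal ultrapower of $\bF_p((t))$ over $\mathbb N$ lies in no power series field with the same value group.

Our example has infinite depth over $K(x)$, which means that the algebraic points near it have arbitrarily large degree. We show that, on a curve over any valued field of rank one, a valuation of infinite depth is a limit of closed points which enlarge neither its residue field nor its value group. As a corollary we obtain (R4) for towers of such extensions, with no restriction on the dimension or the characteristic. We do not prove (R4) in general.

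The paper is arranged as follows. In \S 2 we give an obstruction to power series expansions and apply it to saturated fields. In \S 3 we construct the place of $K(x,y)$. In \S 4 we answer the expansion problem and classify the value groups for surfaces. In \S 5 we study places of infinite depth.

All fields have characteristic $p>0$. A function field is a finitely generated extension of the ground field. For a valued field $(E,v)$ we write $vE$, $Ev$ and $E^h$ for its value group, residue field and henselization.

\section{Basic properties of power series fields}

\begin{defn}
Let $k$ be a field, $\Gamma$ an ordered abelian group and $c:\Gamma\times\Gamma\to k^{\times}$ a factor set, that is, a normalized symmetric $2$-cocycle. The \emph{power series field} $k((\Gamma,c))$ consists of the series $f=\sum a_\gamma s^\gamma$ whose support $\supp f=\{\gamma\mid a_\gamma\neq0\}$ is well ordered. The multiplication is given by $s^\gamma s^\delta=c(\gamma,\delta)s^{\gamma+\delta}$ and the valuation by $v(f)=\min\supp f$. If $c=1$ we write $k((\Gamma))$.

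An element $as^\gamma$ with $a\in k^\times$ is called a \emph{term}. The terms form a multiplicative group, and the map $\lt$ which takes a non-zero series to its leading term is a homomorphism.
\end{defn}

\begin{defn}
An \emph{expansion} of a valued field $(E,v)$ is an embedding of valued fields $E\to k((\Gamma,c))$. It induces an order preserving embedding $vE\to\Gamma$ and an embedding $Ev\to k$. The expansion is called \emph{separable} if $k$ is a separable, not necessarily algebraic, extension of $Ev$.

A \emph{rational place} of a function field $F/K$ is a valuation $v$ of $F$ which is trivial on $K$ and satisfies $Fv=K$. We do not require an expansion of $(F,v)$ to map $K$ into $k$.
\end{defn}

\begin{say}\label{kaplansky}
We use the following results of \cite[Theorems 1--5]{kap}.
\begin{enumerate}
\item[(i)] If $E'/E$ is an immediate extension, every element of $E'\setminus E$ is a limit of a pseudo-convergent sequence in $E$ which has no limit in $E$.
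\item[(ii)] If such a sequence is of algebraic type, then $E$ has a proper immediate algebraic extension. If it is of transcendental type and $y,y'$ are limits of it in two valued extensions of $E$, then $y\mapsto y'$ defines an isomorphism of valued fields $E(y)\simeq E(y')$.
\item[(iii)] In a maximal valued field, for example in $k((\Gamma))$, every pseudo-convergent sequence has a limit.
\item[(iv)] If $Ev$ is algebraically closed and $vE$ is divisible, the maximal immediate extension of $E$ is unique up to isomorphism over $E$.
\end{enumerate}
A power series field is henselian, so an expansion of $E$ extends to $E^h$.
\end{say}

\begin{lem}\label{support}
Let $q$ be a power of $p$ and let $f,g\in k((\Gamma,c))$ with $f\neq g^q$. If $\lt(f-g^q)$ is not the $q$-th power of a term, then $v(f-g^q)\in\supp f$.
\end{lem}

\begin{proof}
Each coefficient of $g^q$ depends on finitely many terms of $g$, and the $q$-th power map is additive. Hence the terms of $g^q$ are the $q$-th powers of the terms of $g$. If $v(f-g^q)\notin\supp f$, then $\lt(f-g^q)$ is the negative of a term of $g^q$. As $-1=(-1)^q$, it is the $q$-th power of a term.
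\end{proof}

For non-zero elements of a valued field we write $f\sim g$ if $v(f-g)>v(f)$. In a power series field this means $\lt f=\lt g$. The following is our obstruction.

\begin{prop}\label{obstruction}
Let $(E,v)$ be a valued field and $a\in E^\times$. Assume that there are $f\in E$ and, for every $n\geq1$, elements $g_n\in E$, $h_n\in E^\times$ and a power $r_n\geq 1$ of $p$ such that
\[
f-g_n^{\,pr_n}\sim (ah_n^{\,p})^{r_n}
\]
and such that the values $v(f-g_n^{\,pr_n})$ are strictly decreasing. Then, for every expansion $\varphi$ of $E$, the term $\lt\varphi(a)$ is the $p$-th power of a term.
\end{prop}

\begin{proof}
We identify $E$ with its image, and suppose that $\lt a$ is not the $p$-th power of a term. If we had
\[
\lt(f-g_n^{\,pr_n})=(\lt a\cdot(\lt h_n)^p)^{r_n}=m^{pr_n}
\]
for a term $m$, the injectivity of the Frobenius map would give $\lt a=(m/\lt h_n)^p$. So Lemma \ref{support} applies for every $n$, and $\supp f$ contains all the values $v(f-g_n^{\,pr_n})$. This is impossible, because $\supp f$ is well ordered.
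\end{proof}

The hypothesis is easily satisfied in a saturated field.

\begin{cor}\label{saturated}
Let $(E,v)$ be an $\aleph_1$-saturated valued field with non-trivial valuation, and $E\to k((\Gamma,c))$ an expansion. Then $Ev\subset k^p$ and $vE\subset p\Gamma$. In particular, a non-principal ultrapower of $\bF_p((t))$ over $\mathbb N$ has no expansion with $v(t)\notin p\Gamma$.
\end{cor}

\begin{proof}
Let $a\in E^\times$ and $N\geq1$. As $p\,vE$ is cofinal in $vE$, we can choose successively $h_N,\dots,h_1\in E^\times$ such that the elements $w_n=ah_n^{\,p}$ satisfy $v(w_n)>p\,v(w_{n+1})$ for $n<N$. Put
\[
f=\sum_{i=1}^Nw_i^{\,p^i},\qquad g_n=\sum_{i=n+1}^Nw_i^{\,p^{i-n-1}}.
\]
For $n\leq N$ we have $f-g_n^{\,p^{n+1}}=\sum_{i\leq n}w_i^{\,p^i}\sim w_n^{\,p^n}$, and these values are strictly decreasing. Thus every finite part of the conditions of Proposition \ref{obstruction}, with $r_n=p^n$, can be satisfied in $E$. By saturation all of them can be satisfied simultaneously. Therefore the leading term of every $a\in E^\times$ is the $p$-th power of a term, which gives both inclusions.
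\end{proof}

\section{A rational place of the plane}

\noindent
In this section we realize the obstruction in a finitely generated field. We fix an imperfect field $K$, an element $t\in K\setminus K^p$ and a non-zero $p$-divisible subgroup $G\subset\bQ$. After rescaling we may assume that $1\in G$.

\begin{say}\label{construction}
Choose positive integers $e_1<e_2<\cdots$, all divisible by $p$, such that
\[
G=\bigcup_{n\geq0}\frac1{E_n}\bZ,\qquad E_n=e_1e_2\cdots e_n,\quad E_0=1 .
\]
To do so, write $G=\bigcup\frac1{d_n}\bZ$ with $d_0=1$ and $d_{n-1}\mid d_n$, and let $e_n$ be $d_n/d_{n-1}$ times a sufficiently high power of $p$.

Put $y_0=x$, $y_1=y$, and define $y_2,y_3,\ldots\in\bF_p(t)(x,y)$ by
\begin{equation}\label{recursion}
y_{n-1}=y_n^{\,e_n}(1+ty_{n+1})\qquad(n\geq1).
\end{equation}
Then $K(y_n,y_{n+1})=K(x,y)$ and $K[y_{n-1},y_n]\subset K[y_n,y_{n+1}]$. Let $R_n$ be the localization of $K[y_n,y_{n+1}]$ at the ideal $(y_n,y_{n+1})$. Each $R_n$ dominates $R_{n-1}$, so $R=\bigcup R_n$ is a local ring with residue field $K$.
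\end{say}

The next lemma is an instance of the classical description of plane valuations by quadratic transforms. We give the proof because we need the exact value group.

\begin{lem}\label{valuationring}
The ring $R$ is the valuation ring of a rational place $v$ of $K(x,y)$. With $v(x)=1$ we have $v(y_n)=1/E_n$, and the value group is $G$.
\end{lem}

\begin{proof}
Let $0\neq f\in K[x,y]$. For each $n$ write $f=y_n^{\,a_n}f_n$, where the polynomial $f_n=\sum c_{ij}y_n^iy_{n+1}^j$ is not divisible by $y_n$. Let $\nu_n$ be the order of $f_n(0,y_{n+1})$ at $y_{n+1}=0$. Put $e=e_{n+1}$, $U=1+ty_{n+2}$ and
\[
\mu=\min\{ei+j\mid c_{ij}\neq0\}\leq\nu_n .
\]
Substituting $y_n=y_{n+1}^{\,e}U$, we obtain
\[
f_{n+1}(0,y_{n+2})=U^{a_n}\sum_{ei+j=\mu}c_{ij}U^i .
\]
The sum is a non-zero polynomial in $U$ of degree at most $\mu/e$, and $\nu_{n+1}$ is its order at $U=1$. Hence $\nu_{n+1}\leq\nu_n/2$. So $\nu_n=0$ for large $n$, and then $f_n$ is a unit of $R_n$.

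It follows that every non-zero element of $K(x,y)$ is an integral power of some $y_n$ times a unit of $R$. Thus $R$ is a valuation ring, and its value group is generated by the positive elements $v(y_n)$. By \eqref{recursion} we have $v(y_{n-1})=e_nv(y_n)$.
\end{proof}

\begin{thm}\label{example}
In every expansion $\bF_p(t)(x,y)\to k((\Gamma,c))$ of the restriction of $v$, the residue of $t$ is a $p$-th power in $k$. In particular $(K(x,y),v)$ has no separable expansion.
\end{thm}

\begin{proof}
By induction, \eqref{recursion} gives
\begin{equation}\label{product}
x=y_n^{\,E_n}\prod_{i=1}^n(1+ty_{i+1})^{E_{i-1}} .
\end{equation}
Write $E_{i-1}=r_im_i$, where $r_i$ is a power of $p$ and $m_i$ is prime to $p$. Then
\[
(1+ty_{i+1})^{E_{i-1}}-1\sim m_i(ty_{i+1})^{r_i},
\]
and the value of this element is
\[
\varepsilon_i=\frac{r_i}{E_{i+1}}=\frac1{m_ie_ie_{i+1}} .
\]
As $m_i\leq m_{i+1}$ and $e_i<e_{i+2}$, the positive numbers $\varepsilon_i$ are strictly decreasing. Therefore the last factor in \eqref{product} dominates, and
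\[
x-y_n^{\,E_n}\sim m_n(ty_{n+1})^{r_n}y_n^{\,E_n},\qquad v(x-y_n^{\,E_n})=1+\varepsilon_n .
\]
Note that $pr_n$ divides $E_n$ and that $y_{n+1}\sim y_{n+2}^{\,e_{n+2}}$. Define
\[
g_n=y_n^{\,E_n/(pr_n)},\qquad h_n=m_n\,g_n\,y_{n+2}^{\,e_{n+2}/p} .
\]
Since $m_n^p=m_n\neq0$ in $\bF_p$, we obtain $x-g_n^{\,pr_n}\sim(th_n^{\,p})^{r_n}$. Now Proposition \ref{obstruction} shows that the leading term of $t$ is the $p$-th power of a term. As $v(t)=0$, this leading term is the residue of $t$, and its $p$-th root has exponent $0$. So the root lies in $k$.

For the last assertion, note that $t$ is not a $p$-th power in any separable extension of $K$.
\end{proof}

\section{Expansions of rational places}

\noindent
We first treat the affirmative cases.

\begin{prop}[Kaplansky]\label{perfect}
A rational place $v$ of a function field $F/K$ has an expansion $F\to\overline K((\Gamma))$ over $K$, where $\Gamma=vF\otimes\bQ$.
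\end{prop}

\begin{proof}
Extend $v$ to $\overline F$. The unit group of the valuation ring of $\overline F$ is divisible, so there is a homomorphic section $\gamma\mapsto s^\gamma$ of $v:\overline F^\times\to\Gamma$. Both $\overline F$ and $\overline K((\Gamma))$ are immediate extensions of $\overline K(s^\gamma\mid\gamma\in\Gamma)$, and the second one is maximal. The assertion follows from \ref{kaplansky} (iv).
\end{proof}

\begin{say}\label{etale}
Let $P$ be a regular $K$-rational point on a model of $F/K$, and $x_1,\dots,x_n$ a regular system of parameters at $P$. Then $P$ is a smooth point, and the $x_i$ define a morphism to affine space which is \'etale at $P$ with trivial residue extension. Hensel's lemma gives two consequences.
\begin{enumerate}
\item[(i)] For a valuation of $F$ centered at $P$ we have $F\subset K(x_1,\dots,x_n)^h$.
\item[(ii)] For a valuation of $K(x_1,\dots,x_n)$ centered at the origin, $F$ embeds into the henselization. So the valuation has an immediate extension to $F$.
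\end{enumerate}
\end{say}

\begin{prop}\label{surface}
Let $v$ be a rational place of a function field $F/K$ of transcendence degree at most two. Assume that $G=vF$ is not isomorphic to a non-zero $p$-divisible subgroup of $\bQ$. Then there is an expansion $F\to K^{\sep}((G\otimes\bQ))$ over $K$.
\end{prop}

\begin{proof}
By Abhyankar's inequality there are two cases.

\smallskip\noindent
\textbf{Case 1.} The rational rank of $G$ equals the transcendence degree.

\noindent
Then $G$ is finitely generated. Take elements $x_i\in F$ whose values form a basis of $G$, and let $E$ be the field which they generate over $K$. The extension $F/E$ is finite and immediate. By the stability theorem \cite{stability}, a function field with an Abhyankar valuation trivial on the ground field is defectless. Hence $F\subset E^h$, and $E^h$ embeds into $K((G))$ by $x_i\mapsto s^{v(x_i)}$.

\smallskip\noindent
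\textbf{Case 2.} The transcendence degree is two and $0\neq G\subset\bQ$.

\noindent
Take $f\in F^\times$ with $v(f)\notin pG$. By resolution of excellent surfaces \cite{lipman} and embedded resolution of curves on regular surfaces, $F$ has a regular proper model on which the divisor of $f$ has simple normal crossings. The center of $v$ is a $K$-rational point. At this point $f$ is a unit times a Laurent monomial in a regular system of parameters $x,y$. One of the parameters, say $x$, has value outside $pG$. Normalize $v(x)=1$. Then $1/p\notin G$, and therefore $G\subset\bZ_{(p)}$. By \ref{etale} (i) it suffices to expand $K(x,y)$.

We work in an algebraic closure of $F^h$. Let $T$ be the maximal tamely ramified extension of $K(x)^h$. It is generated over $K(x)^h$ by $K^{\sep}$ and a compatible system of roots $x^{1/m}$ with $p\nmid m$. Its residue field is $K^{\sep}$, its value group is $\bZ_{(p)}$, and it embeds into $H=K^{\sep}((\bZ_{(p)}))$ by $x^{1/m}\mapsto s^{1/m}$. The field $T(y)$ lies in the maximal tamely ramified extension of $F^h$, which has the same residue field and value group as $T$. So $T(y)/T$ is immediate.

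We claim that $T$ has no proper immediate algebraic extension. Let $T(a)/T$ be immediate and algebraic. The field $K(x)^h$ is defectless, again by \cite{stability}. Its finite extension $K(x)^h(a)$ has residue field inside $K^{\sep}$ and value group inside $\bZ_{(p)}$. This extension is therefore tamely ramified, and $a\in T$.

By the claim and \ref{kaplansky} (i), (ii), the element $y$ is a limit of a pseudo-convergent sequence in $T$ of transcendental type. By \ref{kaplansky} (iii) this sequence has a limit $y'\in H$. Then $y\mapsto y'$ embeds $T(y)$ into $H$ as a valued field.
\end{proof}

Combining these propositions with Theorem \ref{example}, we answer the expansion problem.

\begin{thm}\label{main}
For a field $K$ the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is perfect;
\item[(ii)] every rational place of every function field over $K$ has a separable expansion;
\item[(iii)] every rational place of rank one of $K(x,y)$ has a separable expansion.
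\end{enumerate}
If $K$ is imperfect, then the value groups of the rational places without a separable expansion, on function fields of transcendence degree at most two over $K$, are exactly the non-zero $p$-divisible subgroups of $\bQ$, up to isomorphism.
\end{thm}

\begin{proof}
Proposition \ref{perfect} gives (i) $\Rightarrow$ (ii), the implication (ii) $\Rightarrow$ (iii) is trivial, and Theorem \ref{example} gives (iii) $\Rightarrow$ (i). Every group in the last assertion occurs by Lemma \ref{valuationring} and Theorem \ref{example}. No other group occurs by Proposition \ref{surface}.
\end{proof}

\begin{cor}
Let $X$ be a variety of dimension $n\geq2$ over an imperfect field $K$, with a smooth rational point. Then $K(X)$ has a rational place of rank one without a separable expansion.
\end{cor}

\begin{proof}
Let $x,y,z_3,\dots,z_n$ be regular parameters at the point. Extend the place of \S 3 to $K(x,y,z_3,\dots,z_n)$ by giving the $z_i$ positive real values which are, together with $1$, linearly independent over $\bQ$. The residue field remains $K$. By \ref{etale} (ii) we obtain a rational place of $K(X)$, and a separable expansion of it would restrict to one of $K(x,y)$.
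\end{proof}

\section{Places of infinite depth}

\noindent
In this section we turn to Kuhlmann's problem. A field $K$ is \emph{existentially closed} in an extension $F$ if every finitely generated $K$-subalgebra of $F$ admits a $K$-algebra homomorphism to $K$. It is \emph{large} if it is existentially closed in $K((s))$.

\begin{problem}[\cite{places}]\label{R4}
Let $K$ be a large field and $F/K$ a function field with a rational place. Is $K$ existentially closed in $F$?
\end{problem}

By \S 4 we cannot assume that the place is given by power series. We shall approximate it by closed points of curves instead. From now on valuations have rank one and are written as absolute values.

\begin{say}\label{discs}
Let $F/L$ be a function field in one variable with a non-trivial non-archimedean absolute value. Assume that it is \emph{valuation algebraic}, that is, $|F^\times|/|L^\times|$ is a torsion group and the residue field extension is algebraic. Extend the absolute value to $\overline F$. Let $\Omega'$ be the completion of $\overline F$, and $\Omega$ the closure of $\overline L$ in $\Omega'$.

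Let $C$ be the regular projective model of $F/L$, and $\widetilde C$ the smooth projective model of $F\overline L/\overline L$. For $P\in\widetilde C(\overline L)$, the residue field of its image in $C$ is a valued subfield $L(P)\subset\overline L$. We put $\deg P=[L(P):L]$.

The inclusion $F\overline L\subset\Omega'$ determines a point $\xi$ of the Berkovich curve $\widetilde C_\Omega^{\,\mathrm{an}}$, different from all $\overline L$-points. As $\Omega'/\Omega$ is immediate, $\xi$ is of type 1 or 4. By the structure theory of smooth analytic curves, such a point has a fundamental system of neighborhoods isomorphic to open discs (\cite[Chapter 4]{berk}, \cite{bpr}). Each of these discs contains $\overline L$-points, since $\overline L$ is dense in $\Omega$.

An invertible analytic function on an open disc is a constant times $1+h$, with $|h|<1$ at every point. Therefore, if $f\in F^\times$ has neither zeros nor poles in an open disc $D\ni\xi$, then in $\Omega'$ we have
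\begin{equation}\label{constant}
f\sim f(P)\qquad\text{for every $\overline L$-point }P\in D .
\end{equation}
\end{say}

\begin{defn}
We say that $F/L$ has \emph{infinite depth} if it is valuation algebraic and, for every $N$, some neighborhood of $\xi$ contains no $\overline L$-point of degree at most $N$. This does not depend on the extension of the absolute value to $\overline F$, because all extensions are conjugate over $F$.
\end{defn}

\begin{lem}\label{depth}
Let $F/L$ be as in \ref{discs}.
\begin{enumerate}
\item[(i)] If $|F^\times|/|L^\times|$ has elements of arbitrarily large order, then $F/L$ has infinite depth.
\item[(ii)] If $F/L$ has infinite depth and $F'$ is a finite valued extension of $F$, then $F'/L$ has infinite depth.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take $f\in F^\times$ such that $|f|$ has order greater than $N$ modulo $|L^\times|$. Let $D\ni\xi$ be a disc without zeros or poles of $f$. By \eqref{constant}, every $\overline L$-point $P\in D$ satisfies $|f(P)|=|f|$, so $\deg P>N$.

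For (ii), extend the absolute value of $F'$ to $\overline F$. The induced map of analytic curves is continuous and sends the point $\xi'$ of $F'$ to $\xi$. The degree of an $\overline L$-point is at least the degree of its image, and the assertion follows.
\end{proof}

For example, the place of \S 3 has infinite depth over $K(x)$.

For a rational function field $F=L(y)$, the following theorem belongs to the theory of key polynomials and minimal pairs (\cite{maclane}, \cite{apz}, \cite{vaquie}). The idea of taking a point of least degree in a disc comes from there. On a general curve we use the Riemann--Roch theorem in place of division with remainder.

\begin{thm}\label{approx}
Assume that $F/L$ has infinite depth, and let $S\subset F^\times$ be a finite set. Then there is a point $P\in\widetilde C(\overline L)$ such that
\begin{enumerate}
\item[(i)] every $f\in S$ is regular at $P$ and satisfies $f\sim f(P)$, and
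\item[(ii)] for every $a\in L(P)^\times$ there is $f\in F^\times$ with $a\sim f$.
\end{enumerate}
In particular, the value group and the residue field of $L(P)$ are contained in those of $F$.
\end{thm}

\begin{proof}
Fix a closed point $Q\in C$, of degree $d$ over $L$, and let $\chi$ be the Euler characteristic of $\mathcal O_C$ over $L$. Choose an open disc $D\ni\xi$ which contains no point above $Q$ and no zero or pole of an element of $S$. Let $P$ be an $\overline L$-point of $D$ of the least possible degree $N$. As the depth is infinite, we can take $D$ so small that $N>d$ and $N>2(d-\chi)$. Assertion (i) follows from \eqref{constant}.

Let $m$ be the largest integer with $md<N$, and put $W=H^0(C,\mathcal O_C(mQ))\subset F$. The Riemann--Roch theorem gives
\[
\dim_LW\geq md+\chi\geq N-d+\chi>N/2 .
\]
Let $0\neq f\in W$. Its divisor of zeros has degree at most $md<N$, so $f$ has no zero in $D$, by the minimality of $N$. It has no pole in $D$ either. Hence $f\sim f(P)$ by \eqref{constant}. In particular, evaluation at $P$ maps $W$ isomorphically onto an $L$-subspace $W(P)\subset L(P)$.

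Now let $a\in L(P)^\times$. The subspaces $W(P)$ and $aW(P)$ both have dimension greater than $N/2$, so their intersection is non-zero. Thus $a=f(P)/g(P)$ for some non-zero $f,g\in W$, and $a\sim f/g$.
\end{proof}

Note that $L$ is not assumed to be perfect, henselian or defectless. This allows us to apply the theorem repeatedly.

\begin{thm}\label{tower}
Let $K$ be a large field and $F/K$ a function field with a rational place of rank one. Assume that there are subfields
\[
K\subset F_0\subset F_1\subset\cdots\subset F_r=F
\]
with the following properties:
\begin{enumerate}
\item[(i)] each $F_i/F_{i-1}$ has transcendence degree one and infinite depth;
\item[(ii)] $F_0/K$ has transcendence degree at most three, or the place of $F_0$ is an Abhyankar place.
\end{enumerate}
Then $K$ is existentially closed in $F$.
\end{thm}

\begin{proof}
We use induction on $r$. If $r=0$, the place is centered at a regular point of some model, by \cite{cp} in dimension at most three and by \cite{kk05} for a rational Abhyankar place. A large field is existentially closed in the function field of a variety with a regular rational point (see \cite{kk26}). This settles the case $r=0$.

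Let $r\geq1$, and let $A\subset F$ be the $K$-algebra generated by a finite set $S\subset F^\times$. Apply Theorem \ref{approx} with $L=F_{r-1}$, and put $F'=L(P)$. Evaluation at $P$ gives a $K$-algebra homomorphism $A\to F'$. The residue field of $F'$ contains $K$ and is contained in the residue field of $F$. So $F'$ is a function field with a rational place of rank one.

If $r\geq2$, the tower $F_0\subset\cdots\subset F_{r-2}\subset F'$ satisfies the hypotheses by Lemma \ref{depth} (ii). If $r=1$, then $F'$ is finite over $F_0$ and satisfies (ii) itself. In both cases $K$ is existentially closed in $F'$ by induction. Hence the image of $A$ in $F'$, and therefore $A$, admits a $K$-algebra homomorphism to $K$.
\end{proof}

\begin{rem}
Theorem \ref{tower} says nothing about a step $F_i/F_{i-1}$ at which closed points of bounded degree accumulate, so Problem \ref{R4} is not settled by it. Its proof does restrict a possible counterexample $F/K$ of least transcendence degree. A rational place of rank one on such an $F$ cannot have infinite depth over any subfield $L\supset K$ with $\operatorname{trdeg}(F/L)=1$.
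\end{rem}

\begin{exmp}
Places as in Theorem \ref{tower} exist on every variety $X$ of dimension $n\geq1$ with a smooth rational point. Take distinct primes $\ell_2,\dots,\ell_n$ different from $p$, and consider in $K((\bQ))$ the series
\[
x_1=s,\qquad x_i=\sum_{j\geq1}s^{\,j+\ell_i^{-j}}\quad(2\leq i\leq n).
\]
The field $K(x_1,x_i)^h$ contains every term of $x_i$. Indeed, suppose that it contains the first $j-1$ terms. Then it contains the remainder $s^\gamma u$, where $\gamma=j+\ell_i^{-j}$ and $u\sim1$. As $\ell_i^{\,j}\gamma\in\bZ$, it contains $u^{\ell_i^{\,j}}$. By Hensel's lemma it contains $u$, and hence $s^\gamma$.

So the value group of $K(x_1,\dots,x_i)$ is contained in $\bZ[1/(\ell_2\cdots\ell_i)]$ and contains $\bZ[1/\ell_i]$. Consecutive value groups therefore have a torsion quotient with elements of arbitrarily large order. It follows that the $x_i$ are algebraically independent, and that each step has infinite depth by Lemma \ref{depth} (i). Identify the $x_i$ with regular parameters at the given point. By \ref{etale} (ii) and Lemma \ref{depth} (ii) we obtain the required place of $K(X)$.

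Consequently, a large field $K$ is existentially closed in a function field $F$ of positive transcendence degree if and only if $F$ has a rational place satisfying the hypotheses of Theorem \ref{tower}. Here we use that existential closedness gives a model of $F$ with a smooth rational point \cite{kk26}.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{apz} V. Alexandru, N. Popescu and A. Zaharescu, \emph{A theorem of characterization of residual transcendental extensions of a valuation}, J. Math. Kyoto Univ. \textbf{28} (1988), 579--592.

\bibitem{adf} S. Anscombe, P. Dittmann and A. Fehm, \emph{Axiomatizing the existential theory of $\bF_q((t))$}, Algebra Number Theory \textbf{17} (2023); arXiv:2205.05438.

\bibitem{bpr} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem{berk} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc., 1990.

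\bibitem{cp} V. Cossart and O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019), 268--535.

\bibitem{kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{kk05} H. Knaf and F.-V. Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 833--846.

\bibitem{kk26} H. Knaf and F.-V. Kuhlmann, \emph{Large imperfect fields are existentially closed in function fields after finite constant extension}, arXiv:2606.01310.

\bibitem{places} F.-V. Kuhlmann, \emph{Places of algebraic function fields in arbitrary characteristic}, Adv. Math. \textbf{188} (2004), 399--424; arXiv:1003.5686.

\bibitem{additive} F.-V. Kuhlmann, \emph{Additive polynomials and their role in the model theory of valued fields}, arXiv:1003.5683.

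\bibitem{stability} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem{lipman} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem{maclane} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem{ms} S. MacLane and O. F. G. Schilling, \emph{Zero-dimensional branches of rank one on algebraic varieties}, Ann. of Math. \textbf{40} (1939), 507--520.

\bibitem{ps} A. Perry and S. Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{vaquie} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3439--3481.

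\end{thebibliography}

\end{document}
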